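# A short proof that Hom's topologically slice knots are independent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be the positive untwisted Whitehead double of the right-handed trefoil. Hom proved that the topologically slice knots $D_{p,p+1}\#-T_{p,p+1}$, $p\ge1$, are linearly independent in the smooth concordance group. We give a short proof that computes no knot Floer complex. The reducible surgery on $D_{p,p+1}$ is a large surgery, so certain subcomplexes of its knot Floer complex have periodic homology. An Euler characteristic count and a Mayer–Vietoris sequence then give the theorem.

## 1. Introduction

Let $\mathcal C$ be the smooth knot concordance group. Write $T_{p,q}$ for the torus knot and $D_{p,q}$ for the $(p,q)$-cable of $D$, where $p$ is the longitudinal winding. Write $-K$ for the reversed mirror image of $K$.

**Theorem 1** (Hom [Ho, Theorem 3]). *The knots $D_{p,p+1}\#-T_{p,p+1}$, $p\geq 1$, are topologically slice and linearly independent in $\mathcal C$.*

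### Previous proofs

The first infinite independent family of topologically slice knots is due to Endo [E]. The proofs of Theorem 1 that I know all determine part of the knot Floer complex of $D$ and then carry it through the cabling operation.

- Hom uses Hedden's computation for Whitehead doubles [He1], bordered Floer homology, the structure of L-space knots, and an ordered group built from her invariant $\varepsilon$.
- Dai, Hom, Stoffregen and Truong [DHST] prove the stronger statement that these knots span a direct summand. They use Hom's reduction to cables of the trefoil and a classification of knot-like complexes. The cabling step can also be done with the immersed-curve theorem of Hanselman and Watson [HW].
- The shortest route I know is indicated by Kim and Park [KP, after Question 1]. It uses the invariant $\Upsilon$ of Ozsváth, Stipsicz and Szabó [OSS] and four further results:
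  1. $D$ is $\nu^+$-equivalent to the trefoil ([HKL, Proposition 6.1], or [S]).
  2. Cabling preserves $\nu^+$-equivalence [KP, Theorem B].
  3. The $(p,p+1)$-cable of the trefoil is an L-space knot [He2].
  4. L-space knots have staircase complexes [OS3], from which the first singularity of $\Upsilon$ can be found [OSS, Wa].

For other families of cables there are short independence proofs by Chen [C] and by Feller, Park and Ray [FPR]. In those families the winding numbers grow geometrically.

### What is new

The proof below also uses $\Upsilon$, but it needs none of (1)–(4). It uses no bordered Floer homology, no Floer-theoretic cabling formula, and nothing from [Ho]. Only three classical facts about $D$ enter: it has genus one, its Alexander polynomial is $1$, and it has a Legendrian representative with $tb=1$.

For $n\geq1$, put $u_n(K)=-\frac n2\Upsilon_K(2/n)$. This is a homomorphism $\mathcal C\to\mathbb Z$, described directly in §2. We prove the following.

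**Theorem 2.** *Let $p<q\le 2p$ be coprime positive integers, and let $K=D_{p,q}\#-T_{p,q}$. Then*
$$u_n(K)=p\quad\text{for all }n\ge q,\qquad\text{and}\qquad u_{q-1}(K)<p .$$

Theorem 2 can also be deduced from (1)–(4), so the contribution is the proof. Allowing $q\neq p+1$ costs nothing, and the case $q=2p-1$ gives the independence of the family in [OSS]. We do not reprove the summand statements of [DHST] and [OSS].

**Proof of Theorem 1 from Theorem 2.** Put $K_p=D_{p,p+1}\#-T_{p,p+1}$. Since $\Delta_D=1$, Freedman's theorem [FQ, 11.7B] gives a locally flat concordance from $D$ to the unknot. Cabling it gives one from $D_{p,p+1}$ to $T_{p,p+1}$. So $K_p$ is topologically slice.

By Theorem 2, the homomorphism $u_{n+1}-u_n$ vanishes on $K_1,\dots,K_{n-1}$ and is positive on $K_n$. Hence there is no relation $c_1K_1+\dots+c_nK_n=0$ in $\mathcal C$ with $c_n\ne0$. ∎

Three earlier ideas are relevant to the proof of Theorem 2. Hom, Lidman and Zufelt [HLZ] used periodicity of Floer homology to obstruct reducible surgeries. Wu [Wu] used the reducible surgery on a cable to compute its correction terms. Borodzik and Hedden [BH] showed that for an L-space knot, $\Upsilon$ is a Legendre transform of the large-surgery correction terms. Lemma 3 below is a statement of the last kind, but it needs the L-space condition only along one arithmetic progression of spin$^c$ structures. The reducible surgery supplies exactly such a progression.

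## 2. Background

### The knot complex

Let $\mathbb F=\mathbb Z/2$. We use the following standard properties of the reduced model of $C=CFK^\infty(K)$; see [OS1, Ra] and [L, §2].

The complex $C$ has an $\mathbb F$-basis $\{U^lx\}$, where $l\in\mathbb Z$ and $x$ runs over a finite set. The element $U^lx$ has degree $M(x)-2l$ and position $(i,j)=(-l,A(x)-l)$. The differential commutes with $U$, lowers degree by one, and increases neither $i$ nor $j$. We write $C\{\cdots\}$ for the span of the basis elements whose positions satisfy the stated conditions. Then:

- Every basis element satisfies $|j-i|\le g(K)$, where $g(K)$ is the Seifert genus.
- The sum $\sum_x(-1)^{M(x)}z^{A(x)}$ is the symmetrized Alexander polynomial $\Delta_K(z)=\sum_k\alpha_kz^k$.
- Both $C\{i\le0\}$ and $C\{j\le0\}$ have homology $\mathbb F[U]$, with $1$ in degree $0$. Inverting $U$ gives $H_*(C)=\mathbb F[U,U^{-1}]$.

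A *generator* is a degree-zero cycle that is nonzero in $H_0(C)=\mathbb F$. In Livingston's description of $\Upsilon$ [L],
$$u_n(K)=\min\{\,r : C\{j+(n-1)i\le r\}\text{ contains a generator}\,\}.$$
The invariant $\tau(K)$ is the least $s$ for which $C\{i=0,\,j\le s\}$ contains a cycle that is nonzero in $H_*(C\{i=0\})=\mathbb F$.

### Quadrants

Put $Q(a,b)=C\{i\le a,\ j\le b\}$ and $A_s=Q(0,s)$, so that $Q(a,b)=U^{-a}A_{b-a}$. The quotient $C\{i\le0\}/A_s$ is finite-dimensional. Hence the map
$$H_*(A_s)\to H_*(C\{i\le0\})=\mathbb F[U]$$
has image $U^{V_s}\mathbb F[U]$ for some integer $V_s\ge0$, and has a finite-dimensional graded kernel $R_s$. If $R_s=0$, then $H_*(A_s)$ lies in even degrees.

Put $t_s=\sum_{k\ge1}k\,\alpha_{s+k}$ for $s\in\mathbb Z$. The next four facts are well known and follow directly from the definitions.

**(a)** *$Q(a,b)$ contains a generator if and only if $V_{b-a}\le a$.* To see this, multiply by $U^a$.

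**(b)** *$R_s=0$ if $|s|\ge g(K)$.* In this case $A_s$ equals $C\{i\le0\}$ or $C\{j\le s\}$, so its homology has no $U$-torsion.

**(c)** *$V_s\ge1$ if $s<\tau(K)$.* A generator in $A_s$ would project to a cycle in $C\{i=0,\,j\le s\}$ that is nonzero in $H_*(C\{i=0\})$.

**(d)** *$V_s=t_s+\chi(R_s)$.* An element $x$ with $A(x)=s+k>s$ contributes $x,Ux,\dots,U^{k-1}x$ to $C\{i\le0\}/A_s$. So this quotient has Euler characteristic $t_s$. By the long exact sequence, its Euler characteristic is also $V_s-\chi(R_s)$.

### Quoted results

We use five general theorems.

**(H)** Each $u_n$ is a homomorphism $\mathcal C\to\mathbb Z$ ([OSS, Corollary 1.12]; a short proof is in [L]).

**(S)** Let $N>0$, $N\ge 2g(K)-1$ and $|s|\le N/2$. Then
$$HF^+(S^3_N(K),\mathfrak t_s)\cong H_*(C/UA_s)$$
as relatively graded $\mathbb F[U]$-modules. Here $\mathfrak t_s=\mathfrak t_0+s\,PD[\mu]$, where $\mu$ is a meridian ([OS1, §4], [OS4, Theorem 1.1]).

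**(L)** If $Y$ is a rational homology sphere and $L$ is a lens space, then $HF^+(Y\#L,\mathfrak s\#\mathfrak s')\cong HF^+(Y,\mathfrak s)$ as relatively graded $\mathbb F[U]$-modules ([OS2, Theorem 1.5]; see [HLZ, §2]).

**(R)** The $pq$-surgery on the $(p,q)$-cable of a knot $K$ is $S^3_{q/p}(K)\#L(p,q)$ ([M], [G, Corollary 7.3]). This is trivially true for $p=1$.

**(P)** Every Legendrian representative of $K$ in the standard contact $S^3$ satisfies $tb+|rot|\le 2\tau(K)-1$ [P].

## 3. A Mayer–Vietoris lemma

**Lemma 3.** *Let $K$ be a knot, and let $G\ge g(K)$ and $m\ge1$ be integers. Suppose that*
$$R_{G-km}=0\quad\text{and}\quad V_{G-km-1}>k\qquad\text{for all }k\ge0 .$$
*Then $u_n(K)=G$ for all $n\ge m$.*

**Proof.** Every basis element has $j\le G+i$. Hence $C\{i\le 0\}\subset C\{j+(n-1)i\le G\}$, and so $u_n(K)\le G$.

For $k\ge0$ put
$$b_k=G-1-k(m-1),\qquad Q_k=Q(k,b_k),\qquad X_k=Q_0+\dots+Q_k .$$
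Consider a basis element with $j+(n-1)i\le G-1$. If $i\ge0$, it lies in $Q_i$, because $n\geq m$. If $i<0$, it lies in $Q_0$, because $j\le G+i$. It therefore suffices to show that no $X_k$ contains a generator.

Since $b_k-k=G-km-1$, fact (a) shows that no $Q_k$ contains a generator. This covers $X_0=Q_0$. For $k\ge1$ we have $b_k\le b_{k-1}$, so
$$X_{k-1}\cap Q_k=Q(k-1,b_k)=U^{1-k}A_{G-km}.$$
This complex has no homology in degree $-1$, because $R_{G-km}=0$. By the Mayer–Vietoris sequence, the map
$$H_0(X_{k-1})\oplus H_0(Q_k)\to H_0(X_k)$$
is onto. The summand $H_0(Q_k)$ maps to zero in $H_0(C)$, and by induction so does $H_0(X_{k-1})$. Hence so does $H_0(X_k)$. ∎

## 4. Proof of Theorem 2

Put
$$J=D_{p,q},\qquad T=T_{p,q},\qquad h=\tfrac12(p-1)(q-1),\qquad g=h+p .$$
The standard Seifert surfaces give $g(T)\le h$ and $g(J)\le p\,g(D)+h= g$. Since $q>p$,
$$2g=pq+p-q+1\le pq. \tag{1}$$
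So (S) applies to both knots with $N=pq$.

### Step 1. The bound $\tau(J)\ge g$

This is a standard Legendrian construction; compare [Ru]. For the front of a knot or link, $tb$ is the writhe minus the number of right cusps. A Legendrian knot has linking number $tb$ with a small vertical translate of itself.

Stabilize the standard $tb=1$ front of the right-handed trefoil once, so that $tb=0$. Together with an oppositely oriented vertical translate, it forms an untwisted two-component link with $tb=0$. Join the components by a positive clasp, which adds two positive crossings and one right cusp. The result is a front for $D$ with $tb=1$.

Now take $p$ coherently oriented vertical translates of this front. They form the $(p,p)$-cable of $D$, with $tb=p^2$. Inserting the positive braid $(\sigma_1\cdots\sigma_{p-1})^{q-p}$ gives a front for $J$ with
$$tb=p^2+(p-1)(q-p)=2g-1 .$$
By (P), $\tau(J)\ge g$. By (c),
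$$V_{g-1}(J)\ge1. \tag{2}$$

### Step 2. The Alexander polynomial

We have $\Delta_J(z)=\Delta_D(z^p)\Delta_T(z)=\Delta_T(z)$. So $J$ and $T$ have the same numbers $t_s$.

Let $\Gamma=\{ap+bq: a,b\in\mathbb Z_{\ge0}\}$. The classical formula for $\Delta_T$ is
$$z^h\Delta_T(z)=\frac{(1-z)(1-z^{pq})}{(1-z^p)(1-z^q)}=(1-z)\sum_{c\in\Gamma}z^c .$$
By the definition of $t_s$ and the symmetry of $\Delta_T$,
$$\sum_l t_{h-l}\,z^l=\frac{z}{(1-z)^2}\,z^h\Delta_T(z)=\frac z{1-z}\sum_{c\in\Gamma}z^c.$$
Thus, for every integer $l$,
$$t_{h-l}=\#\{c\in\Gamma: c<l\}\ \ge\ l/p. \tag{3}$$
The inequality comes from counting only the multiples of $p$.

### Step 3. Periodicity

For any knot, the image of $H_*(C)$ in $H_*(C/UA_s)$ is the *tower*, that is, the image of all large powers of $U$. It lies in even degrees. The exact sequence of the pair $(C,UA_s)$ identifies the quotient by the tower with $R_s$, reversing parity. So the relatively graded module in (S) determines $R_s$ as a $\mathbb Z/2$-graded vector space.

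By (R), $S^3_{pq}(J)=Y\#L(p,q)$, where $Y=S^3_{q/p}(D)$. Since $H^2(Y;\mathbb Z)=\mathbb Z/q$, the structures $\mathfrak t_s$ and $\mathfrak t_{s'}$ have the same restriction to $Y$ whenever $s\equiv s'\pmod q$. By (S), (L) and (1), there are isomorphisms of $\mathbb Z/2$-graded vector spaces
$$R_s(J)\cong R_{s'}(J)\qquad\text{if } s\equiv s' \pmod q\ \text{ and }\ |s|,|s'|\le g. \tag{4}$$

Likewise $S^3_{pq}(T)$ is a connected sum of lens spaces. By (L), its $HF^+$ is just a tower in each spin$^c$ structure. By (S) and (b),
$$R_s(T)=0\qquad\text{for all }s. \tag{5}$$

### Step 4. The torus knot

By (d), (5) and (3), we have $V_{h-kp-1}(T)=t_{h-kp-1}>k$ for all $k\geq 0$. Lemma 3 with $(G,m)=(h,p)$ gives
$$u_n(T)=h\qquad\text{for all }n\ge p. \tag{6}$$

### Step 5. The cable

From now on $R_s$ and $V_s$ refer to $J$. We check the hypotheses of Lemma 3 for $(G,m)=(g,q)$. Fix $k\ge0$ and put $s=g-kq$. By (3) and $q\geq p+1$,
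$$t_{s-1}\ \ge\ \frac{kq-p+1}{p}\ >\ k-1+\frac kp. \tag{7}$$

*Suppose $k\ge p$.* Then $s\le-g$ by (1), so $R_s=R_{s-1}=0$ by (b). By (d) and (7), $V_{s-1}=t_{s-1}>k$.

*Suppose $k\le p-1$.* Then $s-1\ge g-(p-1)q-1=p-g$, so both $s$ and $s-1$ lie in $[-g,g]$. By (4) and (b),
$$R_s\cong R_g=0\qquad\text{and}\qquad R_{s-1}\cong R_{g-1}.$$
Since $g-1\ge h$, we have $t_{g-1}=0$. So (d) and (2) give $\chi(R_{g-1})=V_{g-1}\ge1$. By (d) and (7),
$$V_{s-1}=t_{s-1}+\chi(R_{g-1})>k .$$

The hypotheses hold in both cases, so Lemma 3 gives
$$u_n(J)=g\qquad\text{for all }n\ge q. \tag{8}$$

Finally, the case $k=1$ shows that $R_{g-q}=0$. Since $0<q-p\le p$, (d) and (3) give
$$V_{g-q}=t_{g-q}=\#\{c\in\Gamma:c<q-p\}=1 .$$
By (a), $Q(1,g-q+1)$ contains a generator. On this quadrant $j+(q-2)i\le g-1$. Hence
$$u_{q-1}(J)\le g-1. \tag{9}$$

Since $q-1\ge p$, we may subtract (6) from both (8) and (9). As $g-h=p$, (H) gives Theorem 2. ∎

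**Remark.** The proof applies unchanged if $D$ is replaced by any genus-one knot with Alexander polynomial $1$ and a Legendrian representative with $tb=1$. In Theorem 1, a different such knot may be used for each $p$.
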